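\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the Dvoretzky-type theorem for locally finite
subsets of a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Catrina, Ostrovska, and Ostrovskii proved that
locally finite subsets of $\ell_2$ embed into every infinite-dimensional
Banach space with distortion arbitrarily close to $1$. We give a short,
self-contained proof in two steps: (1) Independent Gaussian operators are
joined by line segments, and division by the expected norm makes the
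resulting path almost isometric on prescribed finite sets. (2) Each point
$x$ is mapped by the operator which the path reaches at time
$\delta\ln(1+|x|)$. Even the Dvoretzky Theorem is not needed.
\medskip

\noindent{\bf R\'esum\'e.} Catrina, Ostrovska et Ostrovskii ont montr\'e
que les parties localement finies de $\ell_2$ se plongent dans tout espace
de Banach de dimension infinie avec une distorsion arbitrairement proche
de $1$. Nous en donnons une preuve courte et autonome, par interpolation
affine d'op\'erateurs gaussiens ind\'ependants.

\section{Introduction}

Scalars are real throughout. Euclidean norms are denoted by $|\cdot|$, and
all other norms by $\|\cdot\|$.

By the Dvoretzky Theorem \cite{Dvo61}, an infinite-dimensional Banach
space contains almost isometric copies of all the spaces $\ell_2^k$, and
hence of all finite subsets of $\ell_2$. This paper concerns the passage
from finite sets to locally finite ones.

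A metric space $(\mM,d)$ is {\it locally finite} if its bounded subsets
are finite. A map $\Phi$ from $\mM$ to a Banach space is a {\it
$C$-bilipschitz embedding}, or has {\it distortion} at most $C$, if for
some $r>0$
\[
r\,d(x,y)\le\|\Phi(x)-\Phi(y)\|\le Cr\,d(x,y)\qquad(x,y\in\mM).
\]
Our purpose is to give a simple proof of the following result of Catrina,
Ostrovska, and Ostrovskii.

\begin{theorem}[{\cite[Theorem 1.2]{COO25}}]\label{T:Main}
Let $X$ be an infinite-dimensional Banach space, let $\mM\subset\ell_2$ be
locally finite, and let $\ep>0$. Then there is a $(1+\ep)$-bilipschitz
embedding of $\mM$ into $X$.
\end{theorem}

The statement fails for $\ep=0$, see \cite[Theorem 1.8]{OO19b}.
\medskip

Let us review the earlier work. Ostrovskii \cite[Theorem 4.3]{Ost09}
obtained such embeddings with distortion at most $100$. He used the gluing
technique of Baudier and Lancien \cite{Bau07,BL08}, in which one takes
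convex combinations of embeddings of consecutive balls. Ostrovska and
Ostrovskii \cite{OO19} introduced gluing along slowly turning logarithmic
spirals, which loses only a factor $1+\ep$ in $\ell_p$-sums of nested
finite-dimensional spaces. Catrina and Ostrovskii \cite{CO23} combined
such spirals with a Ramsey argument and reached distortion $3+\ep$ for
locally finite subsets of any space finitely representable in $X$.

The obstacle to distortion $1+\ep$ is that a linear combination of two
almost isometric operators into $X$ may stretch different directions by
different factors. The only previous proof of Theorem \ref{T:Main} known
to us is that of \cite{COO25}. There the obstacle is overcome by an
almost-unconditionality theorem for sums of two Euclidean spaces, proved
by iterating a theorem on almost spherical sections and analyzing planar
convex bodies. The sums are then arranged in a finite-dimensional
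decomposition built by Mazur's method, and two kinds of bending are
applied alternately.

We avoid these steps by means of one observation. If $A$ and $B$ are
independent Gaussian operators of the kind used to prove the Dvoretzky
Theorem, then the distribution of $(1-\theta)Av+\theta Bv$ is the same for
all unit vectors $v$, whatever the relative position of the ranges of $A$
and $B$. By concentration, one scalar therefore corrects the stretching in
all the directions that matter.
\medskip

The proof is organized as follows:

\begin{itemize}
\item Theorem \ref{T:Path} turns this observation into a path of almost
isometric operators whose speed is bounded by an absolute constant.

\item In Section \ref{S:Emb} we traverse the path logarithmically slowly
and obtain Theorem \ref{T:Main}. One computation covers all pairs of
points.

\item Section \ref{S:Lemmas} contains proofs of the two classical lemmas
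used in Section \ref{S:Path}. A reader who accepts the Gaussian Poincar\'e
inequality and the Dvoretzky Theorem may skip it.
\end{itemize}

Apart from the observation above, the ideas are borrowed. The logarithmic
parameter and the splitting \eqref{E:Split} come from \cite{OO19,COO25},
where a combination of two embeddings is also normalized by a scalar.
Finding Euclidean structure by concentration is Milman's method
\cite{Mil71}, which we use in its Gaussian form \cite{Gor85,Pis86}. See
\cite{JL84,Sch06} for its application to prescribed sets of directions,
and \cite{PV17} for an approach through the variance.

\section{Paths of almost isometric operators}\label{S:Path}

From now on, $X$ is an infinite-dimensional Banach space and $n$ ranges
over the nonnegative integers.

\begin{theorem}\label{T:Path}
Let $\delta\in(0,1)$, let $\Theta\subset[0,\infty)$ be locally finite, and
let $D_0\subset D_1\subset\dots$ be finite sets of unit vectors in
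$\ell_2$. Then there are linear operators $T_t:\ell_2\to X$, $t\in\Theta$,
such that for every $n$, every $v\in D_n$, and all
$s,t\in\Theta\cap[n,\infty)$,
\begin{enumerate}[{\bf (a)}]
\item $1-\delta\le\|T_tv\|\le1+\delta$,
\item $\|T_tv-T_sv\|\le24\,|t-s|$.
\end{enumerate}
\end{theorem}

We need two classical lemmas. In both, $g$ is a {\it standard Gaussian
vector} in $\ell_2^k$, that is, its coordinates are independent $N(0,1)$
variables.

\begin{lemma}\label{L:Var}
If $f:\ell_2^k\to\mathbb{R}$ is $L$-Lipschitz, then $\Var f(g)\le2L^2$.
\end{lemma}

\begin{lemma}\label{L:Small}
For every $\sigma>0$ there are $k\in\mathbb{N}$ and a linear operator
$U:\ell_2^k\to X$ such that $\|U\|\le\sigma$ and $\E\|Ug\|=1$.
\end{lemma}

Lemma \ref{L:Var} is a weak form of the Gaussian Poincar\'e inequality.
Lemma \ref{L:Small} is immediate from the Dvoretzky Theorem: take
$V:\ell_2^k\to X$ with $|a|/2\le\|Va\|\le|a|$ and put $U=V/\E\|Vg\|$, so
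that $\|U\|\le2/\E|g|\to0$ as $k\to\infty$. Direct proofs of both lemmas
are given in Section \ref{S:Lemmas}.

\begin{proof}[Proof of Theorem \ref{T:Path}]
Enlarging $\Theta$, we may assume that it contains all nonnegative
integers. The sets $\Theta_n=\Theta\cap[n,n+1)$ are finite, so we can pick
$\sigma_0\ge\sigma_1\ge\dots>0$ with
\begin{equation}\label{E:Sigma}
\sum_{n=0}^\infty(\#\Theta_n)(\#D_n)\,\frac{8\sigma_n^2}{\delta^2}<1.
\end{equation}
Let $U_n:\ell_2^{k_n}\to X$ be given by Lemma \ref{L:Small} for
$\sigma=\sigma_n$.
\medskip

{\bf Step 1. The normalizing function.} Take independent standard Gaussian
vectors $g_n$ in $\ell_2^{k_n}$. For $t=n+\theta$ with $0\le\theta\le1$,
put
\[
G_t=(1-\theta)U_ng_n+\theta U_{n+1}g_{n+1},\qquad m(t)=\E\|G_t\|.
\]
Then, for all $n$ and all $s,t\ge0$,
\begin{equation}\label{E:m}
m(n)=1,\qquad m(t)\ge\tfrac12,\qquad|m(t)-m(s)|\le2|t-s|.
\end{equation}
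The equality holds by the choice of $U_n$. The two summands of $G_t$ are
independent and have mean zero, so Jensen's inequality gives
$m(t)\ge\max\{1-\theta,\theta\}\ge\frac12$. The Lipschitz bound holds on
each interval $[n,n+1]$ because $\E\|G_{n+1}-G_n\|\le2$, and therefore it
holds on $[0,\infty)$.

The function $(a,b)\mapsto\|(1-\theta)U_na+\theta U_{n+1}b\|$ is
$\sigma_n$-Lipschitz on $\ell_2^{k_n+k_{n+1}}$. Hence Lemma \ref{L:Var}
and Chebyshev's inequality yield, for $t\in[n,n+1]$,
\begin{equation}\label{E:Cheb}
\mathbb{P}\Bigl(\bigl|\|G_t\|-m(t)\bigr|>\delta m(t)\Bigr)
\le\frac{2\sigma_n^2}{\delta^2m(t)^2}\le\frac{8\sigma_n^2}{\delta^2}.
\end{equation}

{\bf Step 2. The operators and property (a).} Let $\{e_{n,i}\}_i$ be an
orthonormal basis of the finite-dimensional space spanned by $D_n$. Let
$g_{n,i}$ be standard Gaussian vectors in $\ell_2^{k_n}$, independent over
all pairs $(n,i)$. Define random linear operators from $\ell_2$ to $X$ by
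\[
S_nv=\sum_i\langle v,e_{n,i}\rangle\,U_ng_{n,i},\qquad
S_{n+\theta}=(1-\theta)S_n+\theta S_{n+1}\quad(0\le\theta\le1),
\]
and set $T_t=S_t/m(t)$.

If $v\in D_n$, then $\sum_i\langle v,e_{n,i}\rangle^2=1$, so $S_nv$ is
distributed as $U_ng_n$. Since also $v\in D_{n+1}$, the vector $S_{n+1}v$
is distributed as $U_{n+1}g_{n+1}$, and it is independent of $S_nv$. Thus
$S_tv$ is distributed as $G_t$ for $t\in[n,n+1]$. By \eqref{E:Cheb},
\eqref{E:Sigma}, and the union bound, with positive probability
\[
\bigl|\|T_tv\|-1\bigr|\le\delta\qquad
\text{for all $n$, all $t\in\Theta_n$, and all $v\in D_n$.}
\]
Fix an outcome for which this holds. If $v\in D_n$ and
$t\in\Theta\cap[n,\infty)$, then $t\in\Theta_j$ for some $j\ge n$, and
$v\in D_j$. This proves {\bf (a)}.
\medskip

{\bf Step 3. Property (b).} Let $v\in D_n$. For every integer $j\ge n$ we
have $j\in\Theta$ and $S_j=T_j$, so $\|S_jv\|\le2$ by {\bf (a)}.
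Consequently, on $[n,\infty)$ the polygonal path $t\mapsto S_tv$ is
bounded in norm by $2$ and is $4$-Lipschitz. For $s,t\ge n$, it follows
from \eqref{E:m} that
\[
\|T_tv-T_sv\|\le\frac{\|S_tv-S_sv\|}{m(t)}
+\|S_sv\|\,\frac{|m(s)-m(t)|}{m(s)m(t)}\le8|t-s|+16|t-s|.\qedhere
\]
\end{proof}

\begin{remark}
The function $(\alpha,\beta)\mapsto\E\|\alpha G_n+\beta G_{n+1}\|$ is a
$1$-unconditional norm on $\mathbb{R}^2$, because $G_n$ and $G_{n+1}$ are
independent, symmetric, and nonzero. It takes the place of the norm which
is extracted in \cite[Section 2]{COO25} by the almost-unconditionality
theorem.
\end{remark}

\section{Construction of the bilipschitz map}\label{S:Emb}

\begin{proof}[Proof of Theorem \ref{T:Main}]
After a translation, $0\in\mM$. Choose $\delta\in(0,\frac1{25})$ with
$\frac{1+25\delta}{1-25\delta}\le1+\ep$, and put
\[
\tau(x)=\delta\ln(1+|x|),\qquad\mM_n=\{x\in\mM:\ \tau(x)<n+1\}.
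\]
Each $\mM_n$ is bounded and hence finite. So Theorem \ref{T:Path} applies
to
\[
\Theta=\tau(\mM),\qquad
D_n=\Bigl\{\frac{x-y}{|x-y|}:\ x,y\in\mM_n,\ x\ne y\Bigr\}.
\]
With the resulting operators $T_t$, define
\[
\Phi(x)=T_{\tau(x)}x\qquad(x\in\mM).
\]

Let $x,y\in\mM$ be distinct, with $|y|\le|x|$. Write $s=\tau(y)$ and
$t=\tau(x)$, so that $s\le t$ and
\begin{equation}\label{E:Split}
\Phi(x)-\Phi(y)=T_t(x-y)+(T_t-T_s)y.
\end{equation}
Since $x,y\in\mM_{\lfloor t\rfloor}$, property {\bf (a)} with
$n=\lfloor t\rfloor$ gives
\[
(1-\delta)|x-y|\le\|T_t(x-y)\|\le(1+\delta)|x-y|.
\]
Since $y,0\in\mM_{\lfloor s\rfloor}$, either $y=0$ or
$y/|y|\in D_{\lfloor s\rfloor}$. Hence property {\bf (b)} with
$n=\lfloor s\rfloor$ and the inequality $\ln u\le u-1$ give
\[
\|(T_t-T_s)y\|\le24\delta|y|\ln\frac{1+|x|}{1+|y|}
\le24\delta|y|\,\frac{|x|-|y|}{1+|y|}\le24\delta|x-y|.
\]
Substituting both estimates into \eqref{E:Split}, we conclude that
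\[
(1-25\delta)|x-y|\le\|\Phi(x)-\Phi(y)\|\le(1+25\delta)|x-y|.\qedhere
\]
\end{proof}

\section{Proofs of the two classical lemmas}\label{S:Lemmas}

Neither argument in this section is new. The first is the rotation
argument of Maurey and Pisier, see \cite{Pis86}. The second is a version
of the Dvoretzky--Rogers lemma \cite{DR50}, followed by its usual Gaussian
consequence.

\begin{proof}[Proof of Lemma \ref{L:Var}]
By mollification, $f$ is a uniform limit of smooth $L$-Lipschitz
functions, so we may assume that it is smooth. Let $g'$ be an independent
copy of $g$, and let $h(\varphi)=g\sin\varphi+g'\cos\varphi$. For each
$\varphi$, the vector $h(\varphi)$ and the derivative $\dot h(\varphi)$
are independent standard Gaussian vectors. Therefore
$\E\langle\nabla f(h),\dot h\rangle^2=\E|\nabla f(h)|^2\le L^2$, and the
Cauchy--Schwarz inequality gives
\[
2\Var f(g)=\E\bigl(f(g)-f(g')\bigr)^2
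=\E\Bigl(\int_0^{\pi/2}\langle\nabla f(h),\dot h\rangle\,d\varphi\Bigr)^2
\le\frac{\pi^2}4L^2\le4L^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Small}]
Let $k=2N$, where $N\in\mathbb{N}$. Fix a $k$-dimensional subspace
$Y\subset X$ and a basis of $Y$, so that operators $\ell_2^k\to Y$ have
determinants. Among such operators of norm at most $1$, let $V$ maximize
$|\det V|$. Then $\det V\ne0$, and $|\det W|\le\|W\|^k|\det V|$ for every
$W:\ell_2^k\to Y$.

If $P$ is an orthogonal projection in $\ell_2^k$ of rank at least $N$,
then $\det(I+3P)\ge4^N=2^k$. Taking $W=V(I+3P)$, we get
$2\le\|W\|\le1+3\|VP\|$. Thus every subspace of $\ell_2^k$ of dimension at
least $N$ contains a unit vector $u$ with $\|Vu\|\ge\frac13$. Choosing
vectors one at a time, we find an orthonormal basis $u_1,\dots,u_k$ with
$\|Vu_j\|\ge\frac13$ for $j\le N$.

The vector $g$ is distributed as $\sum_ir_i\xi_iu_i$, where the $\xi_i$
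are $N(0,1)$ variables, the $r_i$ are uniform random signs, and all of
them are independent. For fixed values of the $\xi_i$ and any $j$,
Jensen's inequality in the signs $r_i$, $i\ne j$, gives
$\E_r\|\sum_ir_i\xi_iVu_i\|\ge|\xi_j|\,\|Vu_j\|$. Hence
\[
\E\|Vg\|\ge\tfrac13\,\E\max_{j\le N}|\xi_j|.
\]
The right-hand side tends to infinity with $N$, because the normal
distribution has unbounded support. For large $N$, the operator
$U=V/\E\|Vg\|$ has the required properties.
\end{proof}

\end{document}
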